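# A direct proof of the exact triangle for corner skew Laurent polynomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada expressed the localizing invariants of a corner skew Laurent polynomial algebra $A[t_+,t_-;\phi]$ as a homotopy colimit of cofibres, and deduced an exact triangle for $\mathbb A^1$-homotopy invariants. His proof makes $\phi$ invertible by passing to a colimit, applies results on dg orbit categories, and then removes the colimit using noncommutative motives. We give a short proof that needs none of these steps. It shows that the first cofibre is already the answer, for every localizing invariant. The same method gives the triangle for the Leavitt path algebra of any finite quiver.

## 1. Statement

### Invariants

Let $k$ be a field. Modules are right modules unless stated otherwise, and complexes are cohomologically graded. We use the following standard language [Ke, §4.6].

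The category $\mathrm{Hmo}$ is the localization of the category of small dg $k$-categories at the derived Morita equivalences. Its morphisms $\mathcal C\to\mathcal D$ are the isomorphism classes in $\mathrm{rep}(\mathcal C,\mathcal D)$, the triangulated category of dg $\mathcal C$-$\mathcal D$-bimodules that are perfect over $\mathcal D$. Composition is the derived tensor product. A sequence $\mathcal C'\to\mathcal C\to\mathcal C''$ in $\mathrm{Hmo}$ is *short exact* if $D(\mathcal C')\to D(\mathcal C)$ is fully faithful and $D(\mathcal C)\to D(\mathcal C'')$ is the Verdier quotient by its image.

A *localizing invariant* is a functor $E$ from $\mathrm{Hmo}$ to a triangulated category that sends short exact sequences to distinguished triangles, naturally for strict morphisms of such sequences. It is an *$\mathbb A^1$-homotopy invariant* if it also inverts every inclusion $\mathcal C\to\mathcal C\otimes k[x]$. In [T2], $E$ is further required to preserve sequential homotopy colimits. We do not need that axiom.

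### The algebras

Let $A$ be a unital $k$-algebra, $e\in A$ an idempotent, and $\phi\colon A\to eAe$ an isomorphism. Write $t=t_+$ and $u=t_-$. The corner skew Laurent polynomial algebra $L=A[t_+,t_-;\phi]$ of [AGGP, §2] is $\mathbb Z$-graded, with
$$L_0=A,\qquad L_n=At^n,\qquad L_{-n}=u^nA\qquad(n>0).$$
Its multiplication is determined by
$$ut=1,\qquad tu=e,\qquad ta=\phi(a)t,\qquad au=u\phi(a).$$
Put $R=A[t_+;\phi]=L_{\ge0}$. Let ${}_\phi A$ be the $A$-bimodule $eA$, with left action through $\phi$.

Let $\Lambda=A[\epsilon]$ be the square-zero extension of $A$ by ${}_\phi A$ placed in degree $1$. We write it as a matrix algebra with zero differential:
$$\Lambda=\left\{\begin{pmatrix}a&0\\ m&\phi(a)\end{pmatrix}:\ a\in A,\ m\in eA\right\},\qquad |a|=0,\quad |m|=1.$$
It acts by matrix multiplication on the complex
$$B=\big(R\xrightarrow{\ t\cdot\ }eR\big),\qquad\text{in degrees }0,1.$$
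Since $ta=\phi(a)t$, this makes $B$ a dg $\Lambda$-$R$-bimodule.

These are the objects of [T2, §3]. There the shift in $A[\epsilon]$ is written $[1]$, and $A[\epsilon]$ is identified with $\mathrm{Ext}^*_R(eA,eA)$, which fixes the grading used here. Shifting $B$ changes only the sign of $E(B)$.

Finally, $\Phi(x)=txu$ is a degree-preserving, possibly non-unital endomorphism of $L$ that extends $\phi$. It preserves $R$ and acts entrywise on $\Lambda$.

### The result

Tabuada's theorem [T2, Theorem 3.1] has two parts.

* For a localizing invariant $E$, the object $E(L)$ is the homotopy colimit of the sequence
$$\operatorname{cone}E(B)\to\operatorname{cone}E(B)\to\cdots\tag{1}$$
whose transition maps are induced by $\Phi$.
* For an $\mathbb A^1$-homotopy invariant, $E(B)$ reduces to $\mathrm{id}-E({}_\phi A)$ and the map from the first term of (1) to $E(L)$ is invertible. This gives the triangle (4) below.

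Both parts are contained in the following statement. Let $\pi\colon\Lambda\to A$ be the projection and $j\colon A\to R$ the inclusion.

**Theorem 1.** *Let $E$ be a localizing invariant.*

**(a)** *The sequence $\Lambda\xrightarrow{B}R\to L$ is short exact. Hence there is a distinguished triangle*
$$E(\Lambda)\xrightarrow{E(B)}E(R)\longrightarrow E(L)\xrightarrow{\ \partial\ }\Sigma E(\Lambda).\tag{2}$$

**(b)** *We have*
$$E(B)=E(j)\circ\big(\mathrm{id}-E({}_\phi A)\big)\circ E(\pi).\tag{3}$$
*If $E$ is an $\mathbb A^1$-homotopy invariant, then $E(j)$ and $E(\pi)$ are invertible, so (2) becomes*
$$E(A)\xrightarrow{\mathrm{id}-E({}_\phi A)}E(A)\longrightarrow E(L)\longrightarrow\Sigma E(A).\tag{4}$$

**(c)** *The map $\Phi$ induces an endomorphism of the triangle (2) that is the identity on $E(L)$. Thus (1) is the constant sequence on $E(L)$. In particular its homotopy colimit is $E(L)$, and the map from its first term to $E(L)$ is invertible.*

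*The same assertions hold after tensoring all algebras and bimodules with any dg category $\mathcal A$.*

As usual, the statement about the homotopy colimit presupposes countable sums in the target of $E$.

## 2. Earlier proofs, and what is new

Ara, Brustenga and Cortiñas [ABC, Theorems 3.6 and 8.4] treated $K$-theory and homotopy $K$-theory. They reduce to the case of an automorphism by passing to the non-unital ring $\operatorname{colim}(A\xrightarrow{\phi}A\xrightarrow{\phi}\cdots)$.

Tabuada [T2] uses the same colimit. He builds dg categories of idempotents, identifies $L$ up to Morita equivalence with a dg orbit category, and applies his results for invertible twists [T1]. To remove the colimit again, he uses the universal $\mathbb A^1$-homotopy invariant, the compact generation of a category of noncommutative motives, and a lemma on spectra from [ABC].

There are two later approaches, both for wider classes of rings. Kirstein and Kremer [KK, Theorems A and D] prove a Bass–Heller–Swan decomposition with non-invertible twists, for localizing invariants of stable $\infty$-categories. It rests on the Land–Tamme theorem on the $K$-theory of pushouts and on an analysis of two categories of twisted nilpotent endomorphisms. Lescure [Le] obtains the long exact sequence for algebraic Cuntz–Pimsner rings, for homology theories of non-unital rings. He uses a Toeplitz extension and quasi-homomorphisms on a Fock module.

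**What is new** here is the direct proof of Theorem 1 for non-invertible $\phi$. Exactness is read off from the fact that left multiplication by $t^n$ identifies $L$ with $t^nu^nL$. The proof does not assume the automorphism case, and it uses none of the machinery just listed. It also sharpens [T2]: the sequence (1) is constant for *all* localizing invariants, and the colimit axiom is unnecessary.

**What is borrowed.** The plan of combining a localization sequence, a square-zero kernel and additivity is that of [T1] for invertible twists. The three lemmas of §3 are standard. Lemma 2 is the usual argument for stably flat localizations (compare [NR]), Lemma 3 is Waldhausen-style additivity, and Lemma 4 is the graded homotopy trick (see [We]). We prove all three, so that the whole argument is visible.

## 3. Three standard lemmas

For a complex $B$ of $R$-modules, let $\mathrm{Loc}(B)$ be the smallest triangulated subcategory of $D(R)$ that contains $B$ and is closed under direct sums. It is closed under direct summands. It is also closed under unions of increasing sequences of modules, by the telescope sequence $0\to\bigoplus F_n\to\bigoplus F_n\to\bigcup F_n\to0$.

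**Lemma 2.** *Let $R\subset L$ be any inclusion of unital algebras, $B$ a bounded complex of finitely generated projective $R$-modules, and $\Lambda\to\mathrm{End}_R(B)$ a map of dg algebras. Suppose that*

1. *$B\otimes_RL$ is acyclic;*
2. *$L/R\in\mathrm{Loc}(B)$;*
3. *$\Lambda\to\mathrm{End}_R(B)$ is a quasi-isomorphism.*

*Then $\Lambda\xrightarrow{B}R\to L$ is short exact.*

*Proof.* The functor $-\otimes^{\mathbf L}_\Lambda B$ and its right adjoint $\mathrm{Hom}_R(B,-)$ preserve sums. By condition 3 the unit is invertible at $\Lambda$, hence on all of $D(\Lambda)$. So $-\otimes^{\mathbf L}_\Lambda B$ is fully faithful, with image $\mathrm{Loc}(B)$.

Put $q=-\otimes_R^{\mathbf L}L$. By condition 1, $q$ kills $\mathrm{Loc}(B)$. For $X\in D(R)$ there is a triangle in $D(R)$
$$X\to X\otimes^{\mathbf L}_RL\to X\otimes_R^{\mathbf L}(L/R)\to X[1].$$
Its third term lies in $\mathrm{Loc}(B)$ for $X=R$ by condition 2, hence for every $X$. Therefore $\ker q=\mathrm{Loc}(B)$.

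In particular $q(L/R)=0$, so the multiplication $L\otimes^{\mathbf L}_RL\to L$ is invertible. This map is the counit at $L$ of the adjunction between $q$ and restriction. Both functors preserve sums, so the counit is invertible on all of $D(L)$. Thus $q$ has a fully faithful right adjoint, and so it is the Verdier quotient by its kernel. ∎

**Lemma 3.** *If $E$ is localizing and $X\to Y\to Z\to X[1]$ is a triangle in $\mathrm{rep}(\mathcal C,\mathcal D)$, then $E(Y)=E(X)+E(Z)$.*

*Proof.* Let $\mathcal C'$ be the tensor product of $\mathcal C$ with the $k$-linear category of the quiver $0\to1$. A $\mathcal C'$-$\mathcal D$-bimodule is a map $f\colon X\to Y$ of $\mathcal C$-$\mathcal D$-bimodules. Its composites with the inclusions $i_0,i_1\colon\mathcal C\to\mathcal C'$ and with $c=\operatorname{cone}(i_0\to i_1)$ are $X$, $Y$ and $\operatorname{cone}f$. So it suffices to show $E(i_1)=E(i_0)+E(c)$.

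Let $p,q\colon\mathcal C'\to\mathcal C$ correspond to the bimodule maps $\mathrm{id}\colon\mathcal C\to\mathcal C$ and $0\to\mathcal C$. A $\mathcal C'$-module is an arrow $M_1\to M_0$ of $\mathcal C$-modules. In these terms $i_0$ induces $M\mapsto(0\to M)$, and $q$ extracts $M_1$. So $\mathcal C\xrightarrow{i_0}\mathcal C'\xrightarrow{q}\mathcal C$ is short exact. Since $pi_0=\mathrm{id}$, the map $(E(p),E(q))$ is invertible. It carries $E(i_0)$, $E(i_1)$, $E(c)$ to $(1,0)$, $(1,1)$, $(0,1)$. ∎

**Lemma 4.** *Let $G=\bigoplus_{n\ge0}G_n$ be a dg algebra with an additional grading preserved by the differential. Every $\mathbb A^1$-homotopy invariant $E$ sends $G_0\to G$ and $G\to G_0$ to mutually inverse maps.*

*Proof.* The evaluations $\mathrm{ev}_0,\mathrm{ev}_1\colon G[x]\to G$ are both left inverse to $G\to G[x]$, so $E(\mathrm{ev}_0)=E(\mathrm{ev}_1)$. Define $h\colon G\to G[x]$ by $h(g)=gx^n$ for $g\in G_n$. Then $\mathrm{ev}_1h=\mathrm{id}$, while $\mathrm{ev}_0h$ is the composite $G\to G_0\to G$. The other composite is already the identity. ∎

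## 4. Proof of Theorem 1

### (a) Exactness

Put $e_n=t^nu^n=\phi^n(1)$. Since $u^nt^n=1$, we have:

> $(\ast)$ Left multiplication by $t^n$ is an isomorphism of right $L$-modules $L\to e_nL$. It raises degrees by $n$, and its inverse is left multiplication by $u^n$.

In particular $t$ maps $R$ isomorphically onto $eL_{\ge1}$. So $B$ is a projective resolution of $S[-1]$, where
$$S=eR/eL_{\ge1}=eA.$$
We check the three conditions of Lemma 2.

*Condition 1.* The complex $B\otimes_RL$ is $t\colon L\to eL$, which is acyclic by $(\ast)$.

*Condition 2.* Filter $L$ by the $R$-submodules $R=L_{\ge0}\subset L_{\ge-1}\subset\cdots$. By $(\ast)$,
$$L_{\ge-n}/L_{\ge-n+1}\ \cong\ e_nL_{\ge0}/e_nL_{\ge1}=e_nA.$$
For $n\ge1$ we have $e_n\in eAe$, so $e_nA$ is a direct summand of $S$. Hence $L/R\in\mathrm{Loc}(S)=\mathrm{Loc}(B)$.

*Condition 3.* The resolution gives a quasi-isomorphism
$$\mathrm{End}_R(B)\longrightarrow\mathrm{Hom}_R(B,S[-1])=\big(Se\xrightarrow{\ \pm(\cdot\,t)\ }S\big)=\big(eAe\xrightarrow{\ 0\ }eA\big).$$
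Its restriction to $\Lambda$ is $(a,m)\mapsto(\phi(a),m)$, which is bijective. So $\Lambda\to\mathrm{End}_R(B)$ is a quasi-isomorphism.

Lemma 2 now gives (a).

### (b) The map $E(B)$

There is an exact sequence of dg $\Lambda$-$R$-bimodules
$$0\to eR[-1]\to B\to R\to0.$$
The element $(a,m)\in\Lambda$ acts on $R$ by $a$ and on $eR$ by $\phi(a)$. So the bimodules $R$ and $eR$ represent $j\circ\pi$ and $j\circ{}_\phi A\circ\pi$. Lemma 3, applied to the resulting triangle $B\to R\to eR\to B[1]$, gives (3).

Both $R$ and $\Lambda$ are nonnegatively graded with degree-zero part $A$. If $E$ is an $\mathbb A^1$-homotopy invariant, Lemma 4 shows that $E(j)$ and $E(\pi)$ are invertible. This proves (b), and with it the triangle (4).

### (c) The transition maps

We choose a model of the exact sequence on which $\Phi$ acts strictly. Let $\mathcal P(R)$ and $\mathcal P(L)$ be the dg categories of bounded complexes of finitely generated projective modules. Here a projective module is specified by an idempotent matrix $p$, and a map $p\to p'$ is a matrix $x=p'xp$. Applied to matrix entries, $\Phi$ is a dg endofunctor of each of these categories.

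The complex $\Phi^nB=(e_nR\xrightarrow{t}e_{n+1}R)$ is the direct summand of $B$ cut out by $e_n\in A\subset\Lambda$. Let $\mathcal B\subset\mathcal P(R)$ be the full dg subcategory on the $\Phi^nB$, $n\ge0$. By condition 3, $\Lambda\to\mathcal B$ is a Morita equivalence. Thus
$$\mathcal B\to\mathcal P(R)\to\mathcal P(L)$$
represents the sequence in (a), and we use it to define (2). The functors $\Phi$ form a strict endomorphism of this sequence. They represent the given endomorphisms of $\Lambda$, $R$ and $L$, which also act entrywise. By naturality, they induce an endomorphism of (2).

On $\mathcal P(L)$, the maps $tp\colon p\to\Phi(p)$ have inverses $pu$, and they are natural because $\Phi(x)t=tx$. So $\Phi$ is isomorphic to the identity functor of $\mathcal P(L)$, and it induces the identity of $E(L)$. This proves (c).

### Coefficients

Over a field, $\mathcal A\otimes-$ preserves derived Morita equivalences and short exact sequences [Dr, Proposition 1.6.3]. So $E(\mathcal A\otimes-)$ is a localizing invariant, and it is $\mathbb A^1$-homotopy invariant if $E$ is. Apply (a)–(c) to it. ∎

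**Remark (choice of transition map).** Cones in a triangulated category are not functorial, but this does not affect the conclusion. Suppose $\theta$ is any endomorphism of $E(L)$ that completes the actions of $\Phi$ on $E(\Lambda)$ and $E(R)$ to an endomorphism of (2). By (c), $\delta=\theta-\mathrm{id}$ factors through $\partial$ and satisfies $\partial\delta=0$. Hence $\delta^2=0$ and $\theta$ is invertible.

**Remark (Nil terms).** For any localizing $E$, write $E(R)=E(A)\oplus N$ and $E(\Lambda)=E(A)\oplus N'$, using the retractions onto $A$. Then (2) and (3) give
$$E(L)\cong\operatorname{cone}\big(\mathrm{id}-E({}_\phi A)\big)\oplus N\oplus\Sigma N'.$$
This is a Bass–Heller–Swan decomposition of the kind obtained in [ABC] and [KK].

## 5. Leavitt path algebras

Tabuada's main application is [T2, Theorem 3.7], for finite quivers without sources. He derives it from (4) by a second colimit argument. Lemma 2 gives it directly, with sources allowed. The idea of viewing a Leavitt path algebra as a localization of a path algebra was used for $K$-theory by Ara and Brustenga [AB].

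**Theorem 5.** *Let $Q$ be a finite quiver with vertex set $Q_0$, and let $V\subset Q_0$ be the set of non-sinks. For every $\mathbb A^1$-homotopy invariant $E$ and every dg category $\mathcal A$, there is a distinguished triangle*
$$E(\mathcal A)^{\oplus V}\xrightarrow{\ M\ }E(\mathcal A)^{\oplus Q_0}\to E(\mathcal A\otimes L_Q)\to\Sigma E(\mathcal A)^{\oplus V},$$
*where $M_{wv}=\delta_{wv}-\#\{\text{arrows }v\to w\}$.*

*Proof.* As above, we may take $\mathcal A=k$. Write $r(\sigma)$ for the endpoint of a path $\sigma$, and $|\sigma|$ for its length.

Let $C$ be the path algebra of the double quiver modulo the relations $\alpha^*\beta=\delta_{\alpha\beta}\,r(\alpha)$. These rewriting rules have no overlaps, so $C$ has the basis $\{\sigma\tau^*:r(\sigma)=r(\tau)\}$; see also [AAS, §1.5]. In this section, let $R\subset C$ be the subalgebra spanned by the $\tau^*$. Then $C=\bigoplus_\sigma\sigma R$, with $\sigma R\cong r(\sigma)R$.

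By definition $L_Q=C/J$, where $J$ is the ideal generated by the elements $q_v=v-\sum_\alpha\alpha\alpha^*$ for $v\in V$. Here and below, sums over $\alpha$ run over the arrows starting at $v$. Since $q_v\beta=0=\beta^*q_v$ for every arrow $\beta$,
$$J=\sum_{r(\sigma)\in V}\sigma q_{r(\sigma)}R.$$

Put $B=\bigoplus_{v\in V}B_v$, where $B_v$ is the following complex in degrees $0,1$:
$$d_v\colon vR\to\bigoplus_\alpha r(\alpha)R,\qquad x\mapsto(\alpha^*x)_\alpha.$$
Each $d_v$ is injective because $v$ is not a sink. We check the conditions of Lemma 2.

*Condition 1.* Over $L_Q$, the map $d_v$ has the inverse $(y_\alpha)\mapsto\sum_\alpha\alpha y_\alpha$.

*Condition 2.* Put $C_n=\bigoplus_{|\sigma|\le n}\sigma R$, and let $F_n$ be its image in $L_Q$. For $v=r(\sigma)\in V$ and $x\in vR$,
$$\sigma q_vx=\sigma x-\sum_\alpha\sigma\alpha\cdot\alpha^*x.$$
The component of this element in $\bigoplus_\alpha\sigma\alpha R$ is $-d_vx$. As the $d_v$ are injective, considering the longest paths in an element of $J$ shows that $J\cap C_n$ is the sum of the $\sigma q_{r(\sigma)}R$ with $|\sigma|<n$. Hence $R\cong F_0\subset L_Q$, and
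$$F_{n+1}/F_n\cong\bigoplus_{|\sigma|=n,\ r(\sigma)\in V}\operatorname{coker}d_{r(\sigma)}\ \in\ \mathrm{Loc}(B).$$
So $L_Q/R\in\mathrm{Loc}(B)$.

*Condition 3.* For each arrow $\alpha\colon v\to w$ with $w\in V$, let $\epsilon_\alpha$ be the degree-one endomorphism of $B$ that maps $B_w^0=wR$ identically to the $\alpha$-summand of $B_v^1$. Let $\Lambda\subset\mathrm{End}_R(B)$ be spanned by the $\epsilon_\alpha$ and the projections onto the $B_v$. It is a dg subalgebra with zero differential.

Up to sign, the dual complex $\mathrm{Hom}_R(B_v,R)$ is
$$\bigoplus_\alpha R\,r(\alpha)\to Rv,\qquad(y_\alpha)\mapsto\sum_\alpha y_\alpha\alpha^*.$$
Every nontrivial path from $v$ has a unique first arrow, so this complex resolves the one-dimensional left module $k_v$ at $v$. We obtain a quasi-isomorphism
$$\mathrm{End}_R(B)=B\otimes_R\mathrm{Hom}_R(B,R)\to\bigoplus_{w\in V}B\otimes_Rk_w.$$
The target has zero differential. It has one basis element for each summand $wR$ of $B^0$ or $B^1$ with $w\in V$, and these elements are the images of the projections and of the $\epsilon_\alpha$. So $\Lambda\to\mathrm{End}_R(B)$ is a quasi-isomorphism.

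Lemma 2 gives a triangle $E(\Lambda)\to E(R)\to E(L_Q)\to\Sigma E(\Lambda)$. The graded algebras $\Lambda$ and $R$ have degree-zero parts $k^V$ and $k^{Q_0}$. By Lemmas 3 and 4,
$$E(\Lambda)\cong E(k)^{\oplus V},\qquad E(R)\cong E(k)^{\oplus Q_0},$$
where the $w$-th summand of $E(R)$ is included by the $k$-$R$-bimodule $wR$. On the $v$-th summand of $E(\Lambda)$, the map $E(B)$ is
$$E(B_v)=E(vR)-\sum_\alpha E\big(r(\alpha)R\big),$$
again by Lemma 3. This is the $v$-th column of $M$. ∎
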